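# A short proof of Petrov's diffusion limit for random walks on strict partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Petrov proved that the up-down chains on strict partitions attached to Borodin's multiplicative measures converge to a diffusion on an infinite-dimensional simplex, and he found its generator as a second-order differential operator. We give a short, elementary proof from the definitions. After rescaling, the down step and the main part of the up step are the same kernel, with step sizes $-1/n$ and $1/n$. One partial fraction identity gives the moments of this kernel, and Taylor's formula gives the generator. The argument also yields a rate of convergence that is uniform in time, and shows that the invariant measure has full support.

## 1. Introduction

### 1.1. The chains

Fix $\alpha>0$. Let $\mathbb S_n$ be the set of strict partitions $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$ of $n\ge1$. Put

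$$
\Delta(y_1,\dots,y_\ell)=\prod_{i<j}\frac{y_i-y_j}{y_i+y_j},\qquad
g(\lambda)=\frac{n!}{\lambda_1!\cdots\lambda_\ell!}\,\Delta(\lambda).
$$

Borodin's multiplicative measures [Bo] are

$$
M_n(\lambda)=\frac{2^{n-\ell}g(\lambda)^2}{n!}\cdot
\frac{\prod_{i=1}^{\ell}\prod_{j=0}^{\lambda_i-1}\bigl(j(j+1)+\alpha\bigr)}{\alpha(\alpha+2)\cdots(\alpha+2n-2)} .
$$

Let $e_k$ be the $k$th unit vector. If $\lambda\in\mathbb S_n$ and $\nu=\lambda+e_k\in\mathbb S_{n+1}$, set

$$
D_{n+1}(\nu,\lambda)=\frac{g(\lambda)}{g(\nu)},\qquad
U_n(\lambda,\nu)=\frac{M_{n+1}(\nu)}{M_n(\lambda)}\,D_{n+1}(\nu,\lambda). \tag{1}
$$

All other entries of these matrices are zero. The *up-down chain* on $\mathbb S_n$ has transition matrix $T_n=U_nD_{n+1}$. This is the chain of [P1]. That paper uses the path count $2^{n-\ell}g(\lambda)$ together with edge multiplicities, and the powers of $2$ cancel in the down step.

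### 1.2. The theorem

Give the simplex

$$
\Omega_+=\Bigl\{x:\ x_1\ge x_2\ge\dots\ge0,\ \sum_i x_i\le1\Bigr\}
$$

the product topology, in which it is compact and metrizable. For $f\in C(\Omega_+)$ and $\lambda\in\mathbb S_n$, put $(\pi_nf)(\lambda)=f(\lambda/n)$. All norms are supremum norms. Let

$$
q_0=1,\qquad q_m(x)=\sum_i x_i^{2m+1}\quad(m\ge1),\qquad \mathcal F=\mathbb R[q_1,q_2,\dots].
$$

Our $q_m$ is Petrov's $\mathsf q_{2m}$. The functions $q_1,q_2,\dots$ are algebraically independent, and $\mathcal F$ is dense in $C(\Omega_+)$; see §4.1. With $\partial_m=\partial/\partial q_m$, define $A:\mathcal F\to\mathcal F$ by

$$
\begin{aligned}
A={}&\sum_{i,j\ge1}(2i+1)(2j+1)(q_{i+j}-q_iq_j)\,\partial_i\partial_j\\
&+2\sum_{i,j\ge0}(2i+2j+3)\,q_iq_j\,\partial_{i+j+1}
-\sum_{i\ge1}(2i+1)\Bigl(2i+\frac\alpha2\Bigr)q_i\,\partial_i .
\end{aligned}
$$

**Theorem.**

**(a)** For every $f\in\mathcal F$, we have $\|n^2(T_n-1)\pi_nf-\pi_nAf\|=O(1/n)$.

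**(b)** The operator $A$ is closable in $C(\Omega_+)$. Its closure generates a strongly continuous semigroup $(S_t)$ of positive contractions with $S_t1=1$. For every $f\in C(\Omega_+)$,

$$
\varepsilon_n(f):=\sup_{t\ge0}\bigl\|T_n^{\lfloor n^2t\rfloor}\pi_nf-\pi_nS_tf\bigr\|\longrightarrow0 .
$$

If $f\in\mathcal F$, then $\varepsilon_n(f)=O(1/n)$.

**(c)** For every initial law there is a strong Markov process $X$ on $\Omega_+$ with semigroup $(S_t)$ and continuous paths. Let $Y_n$ be the chain with matrix $T_n$. If $Y_n(0)/n\to X_0$ in law, then the finite-dimensional distributions of $Y_n(\lfloor n^2t\rfloor)/n$ converge to those of $X_t$.

**(d)** The images of $M_n$ under $\lambda\mapsto\lambda/n$ converge weakly to a probability measure $P$ of full support. It is the unique invariant law of $X$. The process is reversible with respect to $P$, and it is ergodic: $\|S_tf-P(f)\|\to0$ as $t\to\infty$ for all $f\in C(\Omega_+)$.

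**(e)** The space $\mathcal F\subset L^2(P)$ is the orthogonal direct sum of the eigenspaces of $A$. The eigenvalues are among the numbers $-\sigma_d$, where $\sigma_d=d(d-1+\alpha/2)$ and $d=0,1,2,\dots$. The multiplicity of $-\sigma_d$ is the number of partitions of $d$ into odd parts greater than $1$.

### 1.3. Previous work

The theorem is due to Petrov [P1, §1.5 and §8], except that he does not state the rates, the uniformity over all $t\ge0$, or the full support. His proof follows the methods of Borodin–Olshanski [BO] and Olshanski [O1]. It develops Kerov interlacing coordinates for shifted diagrams and lifts the two steps to operators on a filtered algebra of symmetric functions. It then computes the top three orders of each operator, multiplies the expansions, cancels two orders, and changes generators. Along the way it uses Ivanov's formula for skew dimensions [I] and an $\mathfrak{sl}_2$ action. These arguments occupy §§3–7 of [P1]. The passage to the limit uses Trotter's theorem and the boundary theory of the Schur graph.

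Petrov later gave a uniform $\mathfrak{sl}_2$ treatment of the finite chains [P2]. Féray and Rivera-Lopez [FR] derive scaling limits of up-down chains, including these, from a commutation relation. They note two limitations: their framework does not in general recover the differential form of the generator, and its analytic hypotheses are nontrivial to verify for the partition examples. To obtain $A$ by that route, one needs the asymptotics of skew dimensions and the action of a differential operator on Schur $Q$-functions. See [LY] for formulas of the latter kind and [ZZ] for the corresponding calculation with Jack functions.

### 1.4. What is new

The main contribution is the proof of (a) in §§2–3. We rescale after each of the two steps. Each step is then the identity up to $O(n^{-2})$, so the two corrections simply add. Both are governed by one kernel and can be computed together. The proof of the theorem uses no interlacing coordinates, Schur $Q$-functions, commutation relations, boundary theory, or semigroup approximation theorem. It also gives the three refinements mentioned above.

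Some ingredients are old. The rational function in (2) is, up to scaling, Petrov's $\Phi$, a shifted analogue of a function used by Kerov [K]. Similar identities appear in elementary proofs of hook formulas [Ba]. The use of invariant finite-dimensional spaces of polynomials follows [EK1, BO]. Olshanski [O2] proved full support for the analogous $z$-measures.

We assume no result from those papers. We use the Stone–Weierstrass and Riesz theorems, Kolmogorov's continuity criterion, and two textbook facts.

* **(F1)** Consider a strongly continuous contraction semigroup. A dense invariant subspace contained in the domain of its generator is a core [EK2, Ch. 1, Prop. 3.3].
* **(F2)** Let $E$ be a compact metric space. A strongly continuous semigroup of positive contractions on $C(E)$ that fix $1$ is realized, for every initial law, by a strong Markov process with càdlàg paths [EK2, Ch. 4, Thm. 2.7].

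## 2. One kernel for both steps

Let $x=(x_1>\dots>x_\ell>0)$ have sum $1$, and put $x_{\ell+1}=0$. Call the pair $(x,h)$ *admissible* if $h\ge-\frac12$ and $0<|h|\le x_k-x_{k+1}$ for all $k\le\ell$. For $k\le\ell$, define

$$
x^{(k)}=\frac{x+he_k}{1+h},\qquad
w_k=x_k\,\frac{\Delta(x+he_k)}{\Delta(x)},\qquad
a_k=x_k(x_k+h),\qquad b_k=x_k(x_k-h).
$$

When $h>0$ we also allow $k=\ell+1$, with $x^{(\ell+1)}$ given by the same formula and $a_{\ell+1}=w_{\ell+1}=0$. Admissibility gives $x^{(k)}\in\Omega_+$, $w_k\ge0$ and $0\le a_k\le2$.

**Lemma 1.** As rational functions of $v$,

$$
\prod_{j=1}^\ell\frac{v-b_j}{v-a_j}=1+2h\sum_{k=1}^\ell\frac{w_k}{v-a_k}. \tag{2}
$$

*Proof.* We have

$$
a_k-b_j=(x_k+x_j)(x_k+h-x_j),\qquad a_k-a_j=(x_k-x_j)(x_k+h+x_j).
$$

So $a_1,\dots,a_\ell$ are distinct, and the residue of the left side of (2) at $a_k$ is

$$
2hx_k\prod_{j\ne k}\frac{(x_k+h-x_j)(x_k+x_j)}{(x_k+h+x_j)(x_k-x_j)}=2hw_k .
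$$

Both sides tend to $1$ as $v\to\infty$. ∎

Comparing coefficients of $1/v$ at infinity in (2) gives $\sum w_k=\sum x_k=1$. For $h>0$, setting $v=0$ shows that the nonnegative numbers

$$
\theta_k=\frac{2hw_k}{a_k}\quad(k\le\ell),\qquad \theta_{\ell+1}=\prod_{j=1}^\ell\frac{b_j}{a_j}
$$

also sum to $1$. Thus $w$ and $\theta$ are probability distributions on the rows.

**Lemma 2.** Let $\lambda\in\mathbb S_n$ and $x=\lambda/n$. Then

$$
\begin{aligned}
D_n(\lambda,\lambda-e_k)&=w_k &&\text{with } h=-1/n,\ n\ge2,\\
U_n(\lambda,\lambda+e_k)&=\frac{2n\,w_k+\alpha\,\theta_k}{2n+\alpha} &&\text{with } h=1/n .
\end{aligned}
$$

In both cases $(x,h)$ is admissible, and the rescaled new state $(\lambda\pm e_k)/(n\pm1)$ equals $x^{(k)}$. The right sides vanish when $\lambda\pm e_k$ is not strict.

*Proof.* The function $\Delta$ is unchanged by scaling or by appending a zero, and it vanishes when two positive arguments coincide. The formula for $D_n$ and the last two sentences therefore follow from the definitions.

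For $\nu=\lambda+e_k$, definition (1) gives

$$
U_n(\lambda,\nu)=\frac{\lambda_k(\lambda_k+1)+\alpha}{2n+\alpha}\cdot
\frac{2^{1+\ell(\lambda)-\ell(\nu)}}{\lambda_k+1}\,\frac{\Delta(\nu)}{\Delta(\lambda)} .
$$

The expression after the dot is $\frac{2h}{x_k+h}\frac{w_k}{x_k}$ if $k\le\ell$, and $\prod_j\frac{\lambda_j-1}{\lambda_j+1}$ if $k=\ell+1$. In both cases it equals $\theta_k$. Finally, $\lambda_k(\lambda_k+1)\theta_k=n^2a_k\theta_k=2nw_k$. ∎

In particular, $U_n$ and $D_n$ are stochastic. By (1), $M_nU_n=M_{n+1}$. Since $M_1$ has mass $1$, every $M_n$ is a probability measure. Moreover,

$$
M_n(\lambda)T_n(\lambda,\lambda')=\sum_\nu M_{n+1}(\nu)D_{n+1}(\nu,\lambda)D_{n+1}(\nu,\lambda')
$$

is symmetric in $\lambda,\lambda'$, so $T_n$ is reversible with respect to $M_n$.

## 3. The generator

Put $c_m=\sum_{i+j=m-1}q_iq_j$, where $i,j\ge0$. Then $A=A_0-\frac\alpha2G$, with

$$
\begin{aligned}
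A_0&=\sum_{i,j\ge1}(2i+1)(2j+1)(q_{i+j}-q_iq_j)\,\partial_i\partial_j+2\sum_{m\ge1}(2m+1)(c_m-mq_m)\,\partial_m,\\
G&=\sum_{m\ge1}(2m+1)\,q_m\partial_m .
\end{aligned}
$$

The constants in $O(\cdot)$ may depend on $\alpha$, on the test function, and on the indices of the moments involved. They never depend on $x$, $\ell$, $k$, $h$ or $n$.

**Lemma 3.** For $f\in\mathcal F$ and admissible $(x,h)$,

$$
\sum_k w_kf(x^{(k)})=f(x)+\frac{h^2}2A_0f(x)+O(|h|^3). \tag{3}
$$

If $h>0$, then also

$$
\sum_k\theta_kf(x^{(k)})=f(x)-h\,Gf(x)+O(h^2). \tag{4}
$$

*Proof.* Write $q_m$ for $q_m(x)$, and $\langle\cdot\rangle$ for the average over $k$ with weights $w_k$.

*Moments.* Let $R(z)=\sum_{m\ge0}q_mz^m$. By the binomial theorem,

$$
a_j^m-b_j^m=2mh\,x_j^{2m-1}+O(|h|^3x_j)\qquad(m\ge1).
$$

Since $\sum x_j=1$, it follows that, coefficientwise in $z$,

$$
\log\prod_j\frac{1-b_jz}{1-a_jz}=\sum_{m\ge1}\frac{z^m}m\sum_j(a_j^m-b_j^m)=2hzR(z)+O(|h|^3).
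$$

Exponentiate and apply (2) with $v=1/z$. This gives

$$
\Bigl\langle\frac1{1-a_kz}\Bigr\rangle=R(z)+hzR(z)^2+O(h^2),
\qquad\text{that is,}\qquad
\langle a_k^m\rangle=q_m+hc_m+O(h^2). \tag{5}
$$

*Increments.* Let $m\ge1$ and $r=2m+1$. The binomial theorem gives

$$
(x_k+h)^r-x_k^r=rh\,a_k^m+O(|h|^3).
$$

Hence $q_m(x^{(k)})=(1+h)^{-r}(q_m+rh\,a_k^m)+O(|h|^3)$. The increment $\delta_m=q_m(x^{(k)})-q_m$ is therefore

$$
\delta_m=rh\,(a_k^m-q_m)+h^2\Bigl(\frac{r(r+1)}2\,q_m-r^2a_k^m\Bigr)+O(|h|^3). \tag{6}
$$

Averaging with the help of (5), we get

$$
\begin{aligned}
\langle\delta_m\rangle&=h^2(2m+1)(c_m-mq_m)+O(|h|^3),\\
\langle\delta_i\delta_j\rangle&=h^2(2i+1)(2j+1)(q_{i+j}-q_iq_j)+O(|h|^3).
\end{aligned}
$$

*Taylor's formula.* The function $f$ is a polynomial in finitely many $q_m$, each with values in $[0,1]$, and $\delta_m=O(|h|)$. Thus

$$
f(x^{(k)})=f(x)+\sum_m\delta_m\,\partial_mf(x)+\frac12\sum_{i,j}\delta_i\delta_j\,\partial_i\partial_jf(x)+O(|h|^3).
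$$

Averaging with weights $w_k$ proves (3).

For $m\ge1$ we have $\sum_k\theta_ka_k^m=2h\langle a_k^{m-1}\rangle=O(h)$. So (6) gives $\sum_k\theta_k\delta_m=-h(2m+1)q_m+O(h^2)$. Averaging Taylor's formula with weights $\theta_k$ proves (4). ∎

**Proof of (a).** Note that $\frac{\alpha}{2n+\alpha}=\frac{\alpha}{2n}+O(n^{-2})$. For $f\in\mathcal F$, Lemmas 2 and 3 give, uniformly on $\mathbb S_n$,

$$
\begin{aligned}
D_n\pi_{n-1}f&=\pi_n\Bigl(f+\frac1{2n^2}A_0f\Bigr)+O(n^{-3}),\\
U_n\pi_{n+1}f&=\pi_n\Bigl(f+\frac1{2n^2}(A_0-\alpha G)f\Bigr)+O(n^{-3}).
\end{aligned} \tag{7}
$$

Use the first line at level $n+1$, and then apply the second to $f$ and to $A_0f$. Since $U_n$ is a contraction,

$$
T_n\pi_nf=U_n\pi_{n+1}\Bigl(f+\frac{A_0f}{2n^2}\Bigr)+O(n^{-3})
=\pi_n\Bigl(f+\frac{A_0f-\frac\alpha2Gf}{n^2}\Bigr)+O(n^{-3}).
$$

This is (a). ∎

## 4. From the generator to the process

### 4.1. Elementary facts about the simplex

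Each $q_m$ is continuous, because $x_i\le1/i$ makes its series converge uniformly. The $q_m$ separate points, because

$$
x_{k+1}=\lim_{m\to\infty}\Bigl(q_m(x)-\sum_{i\le k}x_i^{2m+1}\Bigr)^{1/(2m+1)}\qquad(k\ge0).
$$

By Stone–Weierstrass, $\mathcal F$ is dense in $C(\Omega_+)$. The functions $q_1,\dots,q_N$ are algebraically independent, since their Jacobian $\det[(2m+1)x_i^{2m}]_{i,m=1}^N$ is nonzero when $x_1>\dots>x_N>0$.

The points $y=(y_1>\dots>y_\ell>0)$ with sum $1$ are dense in $\Omega_+$. Indeed, approximate the first $N$ coordinates of a given point by $y_1>\dots>y_N>0$ with sum less than $1$. Then split the remaining mass into finitely many distinct parts smaller than $y_N$.

Each such $y$ is a limit of points $\lambda/n$ with $\lambda\in\mathbb S_n$. For large $n$, take $\lambda_i=\lfloor ny_i\rfloor$ for $i\ge2$ and put the remainder in $\lambda_1$. Consequently,

$$
\|\pi_nf\|\to\|f\|\qquad\text{for all } f\in C(\Omega_+). \tag{8}
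$$

### 4.2. Eigenfunctions

Give $q_m$ degree $2m+1$ for $m\ge1$. Let $\mathcal F_d$ be the finite-dimensional space of polynomials of degree at most $d$, with $\mathcal F_{-1}=0$. The operator $G$ multiplies each monomial by its degree, and

$$
A=-G\Bigl(G-1+\frac\alpha2\Bigr)+\sum_{i,j\ge1}(2i+1)(2j+1)\,q_{i+j}\,\partial_i\partial_j+2\sum_{m\ge1}(2m+1)\,c_m\partial_m .
$$

Both sums lower the degree. Hence $(A+\sigma_d)\mathcal F_d\subset\mathcal F_{d-1}$, and $\prod_{j=0}^d(A+\sigma_j)$ annihilates $\mathcal F_d$.

Since $0=\sigma_0<\sigma_1<\cdots$, the operator $A$ is diagonalizable on $\mathcal F$. The multiplicity of $-\sigma_d$ is the number of monomials of degree $d$, which is the number stated in (e). In particular, the kernel of $A$ consists of the constants.

### 4.3. Proof of (b)

Define $S_t=e^{tA}$ on $\mathcal F$. Suppose $Af=-\sigma f$ with $\sigma>0$, and put $\rho=e^{-\sigma/n^2}$. By (a), $\|(T_n-\rho)\pi_nf\|=O(n^{-3})$. Therefore, uniformly in $k\ge0$,

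$$
\bigl\|(T_n^k-\rho^k)\pi_nf\bigr\|
=\Bigl\|\sum_{j=0}^{k-1}\rho^jT_n^{k-1-j}(T_n-\rho)\pi_nf\Bigr\|
\le\frac{O(n^{-3})}{1-\rho}=O(1/n).
$$

Also $|\rho^{\lfloor n^2t\rfloor}-e^{-\sigma t}|\le\sigma/n^2$, so $\varepsilon_n(f)=O(1/n)$. For constant $f$ we have $\varepsilon_n(f)=0$. By §4.2, it follows that $\varepsilon_n(f)=O(1/n)$ for all $f\in\mathcal F$.

Together with (8), this gives

$$
\|S_tf\|=\lim_n\bigl\|T_n^{\lfloor n^2t\rfloor}\pi_nf\bigr\|\le\|f\|\qquad(f\in\mathcal F).
$$

So $(S_t)$ extends by density to a strongly continuous contraction semigroup on $C(\Omega_+)$ with $S_t1=1$. It is positive, because $0\le f\le1$ implies $\|1-S_tf\|\le1$. Its generator agrees with $A$ on the dense invariant subspace $\mathcal F$. By (F1), that generator is the closure of $A$.

Finally, $\varepsilon_n(f)\le\varepsilon_n(\varphi)+2\|f-\varphi\|$ for $\varphi\in\mathcal F$. Hence $\varepsilon_n(f)\to0$ for every continuous $f$. ∎

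### 4.4. Proof of (c)

By (F2), there is a càdlàg strong Markov process $X$ with semigroup $(S_t)$. Fix $m\ge1$. For $x\in\Omega_+$, let $\varphi_x=(q_m-q_m(x))^4\in\mathcal F$. Since $A$ has order two, $\varphi_x(x)=A\varphi_x(x)=0$. Taylor's formula in $t$ gives

$$
S_t\varphi_x(x)\le\tfrac12t^2\|A^2\varphi_x\|\le C_mt^2 .
$$

Here $C_m$ does not depend on $x$, because $\varphi_x$ is a combination of $1,q_m,\dots,q_m^4$ with bounded coefficients. By the Markov property,

$$
\mathbb E\,|q_m(X_{s+t})-q_m(X_s)|^4\le C_mt^2 .
$$

Kolmogorov's criterion shows that $q_m(X)$ has a continuous modification. Being càdlàg, it is itself almost surely continuous. The map $x\mapsto(q_m(x))_{m\ge1}$ is a continuous injection of a compact space, hence a homeomorphism onto its image. So $X$ is almost surely continuous.

Now let $0=t_0\le t_1\le\dots\le t_s$ and $f_1,\dots,f_s\in C(\Omega_+)$. Put $k_i=\lfloor n^2t_i\rfloor-\lfloor n^2t_{i-1}\rfloor$, so that $k_i/n^2\to t_i-t_{i-1}$. The map $\pi_n$ is multiplicative. Repeated use of (b) and strong continuity therefore gives, uniformly on $\mathbb S_n$,

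$$
T_n^{k_1}\bigl(\pi_nf_1\cdot T_n^{k_2}(\pi_nf_2\cdots)\bigr)
=\pi_nS_{t_1}\bigl(f_1\cdot S_{t_2-t_1}(f_2\cdots)\bigr)+o(1).
$$

Integrating against the law of $Y_n(0)$ proves the convergence of finite-dimensional distributions. ∎

### 4.5. Proof of (d) and (e)

*Ergodicity.* For $f\in\mathcal F$, §4.2 shows that $S_tf$ converges uniformly to a constant $P(f)$ as $t\to\infty$. By density, the same holds for all $f\in C(\Omega_+)$. The functional $P$ is linear and positive with $P(1)=1$, so it is a probability measure. The semigroup property gives $P(S_tf)=P(f)$. Any invariant law $P'$ satisfies $P'(f)=P'(S_tf)\to P(f)$, so $P'=P$.

*Convergence of $M_n$.* Invariance of $M_n$ under $T_n$ gives

$$
|M_n(\pi_nf)-M_n(\pi_nS_tf)|\le\varepsilon_n(f).
$$

Letting $t\to\infty$, we obtain $|M_n(\pi_nf)-P(f)|\le\varepsilon_n(f)\to0$.

*Reversibility.* The quantity $M_n\bigl(\pi_n\varphi\cdot T_n^{\lfloor n^2t\rfloor}\pi_nf\bigr)$ is symmetric in $f$ and $\varphi$. So is its limit $P(\varphi\,S_tf)$.

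*Full support.* By (7), $\|U_n\pi_{n+1}f-\pi_nf\|=O(n^{-2})$ for $f\in\mathcal F$. These errors are summable, so

$$
\sup_{N>n}\|U_n\cdots U_{N-1}\pi_Nf-\pi_nf\|\to0\qquad(n\to\infty).
$$

By density, this holds for all continuous $f$. Suppose $f\ge0$ and $\|f\|=1$. By (8), there exist $n$ and $\lambda\in\mathbb S_n$ such that $(U_n\cdots U_{N-1}\pi_Nf)(\lambda)\ge\frac12$ for all $N>n$. Since $M_N=M_nU_n\cdots U_{N-1}$,

$$
P(f)=\lim_NM_N(\pi_Nf)\ge\tfrac12M_n(\lambda)>0 .
$$

Thus $P$ has full support, and (d) is proved.

Full support makes the map $\mathcal F\to L^2(P)$ injective. Reversibility makes $A$ symmetric, so its eigenspaces are orthogonal. With §4.2, this proves (e) and completes the proof of the theorem. ∎

## 5. Two complements

Petrov also gives two auxiliary descriptions of the generator. Neither was needed above, but both follow quickly from the same computation.

Let $\Gamma=\mathbb R[p_1,p_3,\dots]$ be the graded algebra generated by the odd power sums. Let $F\mapsto F^\circ$ be the homomorphism $\Gamma\to\mathcal F$ with $p_{2m+1}^\circ=q_m$. It maps the homogeneous component of degree $d$ bijectively onto $\mathcal F_d$.

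### 5.1. The action on Schur $Q$-functions

For a strict partition $\mu$ of $d$, we have (cf. [P1, §8.6])

$$
AQ_\mu^\circ=-\sigma_d\,Q_\mu^\circ+\sum_k\bigl(\mu_k(\mu_k-1)+\alpha\bigr)Q_{\mu-e_k}^\circ . \tag{9}
$$

Sums involving $\mu-e_k$ run over those $k$ for which it is a strict partition.

We use two standard facts [M, Ch. III, §8]. Write $l$ for the length of $\mu$.

* In $N\ge l$ variables, $\Delta Q_\mu$ is $2^l/(N-l)!$ times the antisymmetrization of $y_1^{\mu_1}\cdots y_l^{\mu_l}\Delta(y_{l+1},\dots,y_N)$. This is the definition of $Q_\mu$ used in [P1].
* The tableau formula gives $Q_\mu(y,t)=Q_\mu(y)+2t\sum_kQ_{\mu-e_k}(y)+O(t^2)$. Equivalently, $\partial Q_\mu/\partial p_1=2\sum_kQ_{\mu-e_k}$.

*Proof of (9).* Let $L=\sum_ky_k\,\partial^2/\partial y_k^2$. The coefficient of $h^2$ in the identity $\sum w_k=1$, together with homogeneity, gives $L\Delta=0$ in any number of variables. The first fact then gives

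$$
L(\Delta Q_\mu)=\sum_k\mu_k(\mu_k-1)\,\Delta Q_{\mu-e_k}.
$$

Let $x=(x_1>\dots>x_N>0)$ have sum $1$, with $N\ge l$. Compare coefficients of $h^2$ in (3), and then use Euler's identity for the homogeneous function $\Delta Q_\mu$. At the point $x$ this gives

$$
A_0Q_\mu^\circ=\Delta^{-1}L\bigl(p_1^{-d}\Delta Q_\mu\bigr)
=\sum_k\mu_k(\mu_k-1)Q^\circ_{\mu-e_k}-d(d-1)Q^\circ_\mu .
$$

Such points are dense, so the outer expressions agree on $\Omega_+$. The second fact gives $GQ_\mu^\circ=dQ_\mu^\circ-2\sum_kQ_{\mu-e_k}^\circ$. Since $A=A_0-\frac\alpha2G$, formula (9) follows. ∎

### 5.2. The form at finite $n$

View elements of $\Gamma$ as functions on strict partitions. For $F\in\Gamma$ homogeneous of degree $d$, let $BF$ be the homogeneous element of degree $d$ with $(BF)^\circ=AF^\circ$. Then there is a unique $\widetilde BF\in\Gamma$ such that

$$
(n+1)(n+\alpha/2)(T_n-1)F=\widetilde BF\quad\text{on every }\mathbb S_n,
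$$

and $\deg(\widetilde BF-BF)<d$. This is [P1, Thm. 7.1].

*Proof.* Identity (2) is algebraic, so it also holds for the unscaled pair $(x,h)=(\lambda,\pm1)$. For this pair $a_k=\lambda_k(\lambda_k\pm1)$, and $w_k$ is $n$ times its value in Lemma 2. Since $a_j^m-b_j^m$ is an odd polynomial in $\lambda_j$, the logarithmic expansion in Lemma 3 shows that all moments $\sum_kw_ka_k^m$ lie in $\Gamma$. Hence so do the moments $\sum_k\theta_ka_k^m$.

For odd $r$, the polynomial $(t\pm1)^r-t^r$ is invariant under $t\mapsto\mp1-t$, so it is a polynomial in $t(t\pm1)$. Thus $F(\lambda\pm e_k)$ is a polynomial in $a_k$ with coefficients in $\Gamma$. By Lemma 2, $nD_n$ and $(n+\alpha/2)U_n$ are induced by operators on $\Gamma$ that do not depend on $n$. This proves that $\widetilde BF$ exists.

A homogeneous $H\in\Gamma$ of degree $j$ equals $n^j\pi_nH^\circ$ on $\mathbb S_n$. By (8), any nonzero element of degree $j$ therefore has norm of exact order $n^j$ on $\mathbb S_n$. This proves uniqueness. It also proves the degree bound, because (a) gives $\widetilde BF-BF=O(n^{d-1})$ on $\mathbb S_n$. ∎
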